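\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title{Sharp estimates on the singular set and the strain for minimizers of the two-dimensional Griffith energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary minimizer of the planar Griffith energy, we estimate the size of the singular set and the $L^q$ norms of the strain, $2\le q<4$, from above and below in terms of the diameters of the connected components of the crack. For connected cracks this gives a scale-invariant weak $L^4$ bound and a uniform bound on the number of singular points. With no topological assumption, we show that the singular set is locally finite exactly when the strain is locally in weak $L^4$. We also show that the exponents in the known dimension and integrability estimates can be chosen independently of the Lam\'e coefficients.
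\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be open. We consider pairs $(u,K)$, where the crack $K$ is relatively closed in $\Omega$ and $u\in W^{1,2}_{\rm loc}(\Omega\setminus K;\R^2)$. Their Griffith energy in $U\subset\Omega$ is
$$\mathcal G(u,K;U):=\int_{U\setminus K}\A e(u):e(u)\,dx+\HH(K\cap U).$$
Here $e(u)=(\nabla u+\nabla u^T)/2$ and $\A\xi=\lambda(\tr\xi){\rm Id}+2\mu\xi$, with $\mu>0$ and $\lambda+\mu>0$.

A pair of locally finite energy is a \emph{minimizer} if $K$ is the support of $\HH|_K$ and $\mathcal G(u,K;B)\le\mathcal G(v,L;B)$ whenever $B\Subset\Omega$ is a ball and $(v,L)$ agrees with $(u,K)$ outside $B$. The solutions of the Dirichlet problem \cite{CFI,CC} are of this kind. The \emph{singular set} $\Sigma$ consists of the points of $K$ near which $K$ is not a $C^{1,\alpha}$ curve, where we fix $\alpha=1/4$.

Building on \cite{BIL}, Labourie and Lemenant \cite{LL1} proved for connected cracks that $\dim_{\mathcal H}\Sigma<1$ and that
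\begin{equation}\label{eq:old}
\int_{B(x,r/2)}|e(u)|^{2p}\le Cr^{2-p}\qquad\text{whenever }B(x,r)\subset\Omega,
\end{equation}
for some $p>1$ depending on $\A$. They conjectured that every exponent $2p<4$ can be reached. Friedrich, Labourie and Stinson \cite{FLS1,FLS2} removed the connectedness assumption, again with unspecified exponents depending on the tensor. Recently Labourie, Lemenant and Nahon \cite{LLN} found a monotonicity formula, classified the connected global minimizers, and showed that a connected crack is a $C^1$ curve outside a discrete set.

For the scalar Mumford--Shah functional, De Lellis and Focardi \cite{DF1,DF2} showed that the Mumford--Shah conjecture is equivalent to $\nabla u\in L^{4,\infty}_{\rm loc}$, and proofs of that conjecture have now appeared \cite{De,OA}. It is pointed out in \cite{FLS2} that such an equivalence is missing for the Griffith energy.

We call \emph{island} a compact connected component of $K$ with more than one point, and the letter $I$ always denotes an island. We write $N(S,\delta)$ for the least number of balls of radius $\delta$ that cover $S$. Our main result assumes nothing on the topology of $K$.

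\begin{theorem}\label{thm:main}
There is $C\ge1$, depending only on $\A$, with the following property. Let $(u,K)$ be a minimizer, let $B(x,r)\subset\Omega$, and let $m(\delta)$ be the number of islands $I\subset B(x,r)$ with $\diam I\ge\delta$.
\begin{enumerate}
\item For all $\delta>0$, we have $N(\Sigma\cap B(x,r/2),\delta)\le C(1+m(\delta))$.
\item For all $\delta>0$,
$$\big|\{y\in B(x,r/2):|e(u)(y)|^2>1/\delta\}\big|\le C\delta^2(1+m(\delta)),$$
and for all $p\in[1,2)$,
$$\int_{B(x,r/2)}|e(u)|^{2p}\le\frac{C}{2-p}\Big(r^{2-p}+\sum_{I\subset B(x,r)}(\diam I)^{2-p}\Big).$$
\end{enumerate}
\end{theorem}

Under the hypothesis of \cite{LL1} we obtain the whole conjectured range, with its weak endpoint.

\begin{corollary}\label{cor:connected}
Let $(u,K)$ be a minimizer such that $K$ is the intersection of $\Omega$ with a compact connected set. Then for all $B(x,r)\subset\Omega$ and $t>0$,
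$$\#\big(\Sigma\cap B(x,r/2)\big)\le C,\qquad \big|\{y\in B(x,r/2):|e(u)(y)|>t\}\big|\le Ct^{-4},$$
and \eqref{eq:old} holds for every $p\in[1,2)$ with constant $C/(2-p)$. Here $C$ depends only on $\A$.
\end{corollary}

The strain is not in $L^4$ near a crack tip, where its blow-ups are nonzero and homogeneous of degree $-1/2$. The island terms in Theorem~\ref{thm:main} are also of the right order.

\begin{theorem}\label{thm:converse}
Let $(u,K)$ be a minimizer and $B(x,r)\subset\Omega$. The following hold with $C$ depending only on $\A$.
\begin{enumerate}
\item At most $CN(\Sigma\cap B(x,r/2),\delta)$ islands $I\subset B(x,r/2)$ have $\diam I\ge\delta$.
\item For all $p\in[1,2)$,
$$\sum_{I\subset B(x,r/2)}(\diam I)^{2-p}\le C\Big(r^{2-p}+\int_{B(x,r)}|e(u)|^{2p}\Big).$$
\item The following are equivalent: {\rm(a)} $\Sigma$ is locally finite; {\rm(b)} every point of $\Omega$ has a neighborhood containing finitely many islands; {\rm(c)} $e(u)\in L^{4,\infty}_{\rm loc}(\Omega)$.
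\end{enumerate}
\end{theorem}

In particular, the two exponents studied in \cite{LL1,FLS2} determine each other. Let $d(x)$ be the limit as $r\to0$ of the upper Minkowski dimension of $\Sigma\cap B(x,r)$, taken to be $0$ for the empty set. By the two theorems, $d(x)$ is the exponent of convergence of the diameters of the islands near $x$, and
$$\sup\{q\le4:\ e(u)\in L^q\text{ near }x\}=4-2d(x).$$
We use this link to obtain exponents that do not depend on the material.

\begin{theorem}\label{thm:absolute}
There is an absolute constant $\kappa\in(0,1)$ such that, for all Lam\'e coefficients, all minimizers and all $B(x,r)\subset\Omega$,
$$N(\Sigma\cap B(x,r/2),\delta)\le C(r/\delta)^{1-\kappa}\qquad(0<\delta\le r),$$
and \eqref{eq:old} holds for all $p\in[1,1+\kappa)$. Only the multiplicative constants depend on $\A$ (and on $p$).
\end{theorem}

We do not prove that islands cannot accumulate, and $\kappa$ is not explicit. The full Mumford--Shah-type conjecture for the Griffith energy thus remains open. By Theorem~\ref{thm:converse}, accumulation of islands is the only way in which it can fail.

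The proof of Theorem~\ref{thm:main} counts the scales at which the singular set splits into several clusters, in the spirit of quantitative stratification \cite{CN}. In a long range of scales without islands, the blow-up method of Bonnet \cite{Bo} and the results of \cite{LL2,LLN} show that $K$ mostly resembles a line, a triple junction or a crack tip. This does not yet prevent splitting. The jump across a nearly straight crack is close to a rigid motion, which may vanish at one point, and there the $\varepsilon$-regularity theorem of \cite{FLS1} does not apply. We follow these rigid motions through the scales and bound the number of splittings independently of the length of the range (Propositions~\ref{prop:five} and~\ref{prop:split}). This independence is what gives the endpoint estimate.

\section{Preliminaries}

\subsection*{Notation}
Unless stated otherwise, $C$ depends only on $\A$. A radius is \emph{dyadic} if it is an integer power of $2$, and $s_n\ll t_n$ means $s_n/t_n\to0$. A \emph{rigid motion} is an affine map $b$ with skew-symmetric gradient, and we set $\|b\|=\sup_{B(0,1)}|b|$. A nonzero rigid motion vanishes at one point at most. The \emph{rescaling} of $(u,K)$ at the point $x$ and the scale $\rho$ is $(\rho^{-1/2}u(x+\rho\,\cdot),(K-x)/\rho)$. It preserves minimality.

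We use the density bounds (see \cite{CFI,LL2}): if $B(x,r)\subset\Omega$, then
\begin{equation}\label{eq:AR}
\int_{B(x,r)}|e(u)|^2+\HH(K\cap B(x,r))\le C_0r,\qquad \HH(K\cap B(x,r))\ge r/C_0\ \text{ if }x\in K.
\end{equation}
We also recall that a continuum of finite length is connected by simple rectifiable arcs and is locally arcwise connected.

\subsection*{Regular balls and the bad set}
Let $x\in K$. We say that $K$ is \emph{regular in} $B(x,r)$ if $B(x,r)\subset\Omega$ and, in suitable orthonormal coordinates centered at $x$, the set $K$ coincides in $B(x,r)$ with the graph of a function $f$ such that $f(0)=f'(0)=0$ and $r^\alpha[f']_{C^\alpha}\le1/16$. The \emph{bad set} at scale $\delta$ is
$$\Sigma_\delta=\Sigma_\delta(K):=\{x\in K:\ K\text{ is not regular in }B(x,\delta)\}.$$
It increases with $\delta$, and $\Sigma=\bigcap_{\delta>0}\Sigma_\delta$. If $B(x,r)\subset\Omega\setminus K$, or if $K$ is regular in $B(x,r)$, then elliptic estimates \cite[Section 7 and Lemma A.1]{LL1} and \eqref{eq:AR} give
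\begin{equation}\label{eq:sup}
|e(u)|^2\le C/r\quad\text{in }B(x,r/2)\setminus K.
\end{equation}

An \emph{almost-minimizer} with gauge $h$ is defined like a minimizer, with an additional error $h(r)r$ allowed in balls of radius $r$.

\begin{theorem}[Porosity, {\cite[Sections 2 and 5]{FLS2}}]\label{thm:por}
There are $c_0,\varepsilon_1\in(0,1)$ and $C_0\ge1$, depending only on $\A$, with the following property. Let $(u,K)$ be an almost-minimizer with gauge $h(t)=h(1)t^{1/2}$. If $x\in K$, $B(x,r)\subset\Omega$ and $h(r)\le\varepsilon_1$, then \eqref{eq:AR} holds and $K$ is regular in some ball $B(y,c_0r)\subset B(x,r)$. In particular $\HH(\Sigma)=0$.
\end{theorem}

\subsection*{The flatness and the jump}
For $x\in K$ and $B(x,r)\subset\Omega$, set
$$\beta_K(x,r):=r^{-1}\min_\ell\sup_{y\in K\cap B(x,r)}\dist(y,\ell),$$
where $\ell$ runs over the lines through $x$. Suppose $\beta_K(x,r)\le1/2$ and let $\ell$ be optimal. Let $D^\pm$ be the two components of $\{y\in B(x,r):\dist(y,\ell)>r\beta_K(x,r)\}$. Let $a^\pm$ be the rigid motion such that $u-a^\pm$ and the skew part of its gradient have mean zero on $D^\pm$. The normalized jump is $J(x,r):=r^{-1/2}\inf_{K\cap B(x,r)}|a^+-a^-|$.

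\begin{theorem}[{\cite[Theorem 2.4]{FLS1}}]\label{thm:eps}
There are $\varepsilon_0,\gamma\in(0,1/10)$, depending only on $\A$, such that for any minimizer, $\beta_K(x,r)+J(x,r)^{-1}\le\varepsilon_0$ implies that $K$ is regular in $B(x,\gamma r)$.
\end{theorem}

The scale-invariant bound on $[f']_{C^\alpha}$ is not displayed in the statement in \cite{FLS1}. It comes, after decreasing $\gamma$, from the power decay of the flatness that yields the theorem; compare \cite[Theorem 6.1]{LL1}.

We prefer to work with pointwise rigid motions. For $z\in\Omega\setminus K$, let $\omega(z)$ be the skew part of $\nabla u(z)$ and put
$$a_z(y):=u(z)+\omega(z)(y-z).$$
The entries of $\nabla\omega$ are linear combinations of those of $\nabla e(u)$. Interior estimates for the Lam\'e system therefore give, when $B(z,d)\subset\Omega\setminus K$,
\begin{equation}\label{eq:drift}
d\,|\nabla\omega(z)|+\frac{|\nabla_za_z(y)|}{1+|y-z|/d}\le\frac Cd\,\|e(u)\|_{L^2(B(z,d))}\le Cd^{-1/2}.
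\end{equation}

\begin{lemma}\label{lem:crit}
There is $M\ge1$, depending only on $\A$, such that the following holds for all minimizers. If $\beta_K(x,r)\le\varepsilon_0/2$, $B(z^\pm,r/4)\subset D^\pm$ and $|a_{z^+}-a_{z^-}|\ge M\sqrt r$ on $B(x,r)$, then $K$ is regular in $B(x,\gamma r)$.
\end{lemma}

\begin{proof}
The Korn--Poincar\'e inequality and \eqref{eq:AR} give $\|u-a^\pm\|_{L^2(D^\pm)}\le Cr^{3/2}$. By interior estimates, $|a_{z^\pm}-a^\pm|\le C\sqrt r$ on $B(x,r)$. Thus $J(x,r)\ge M-2C$, and Theorem~\ref{thm:eps} applies if $M$ is large.
\end{proof}

\subsection*{Limits and models}
A \emph{global minimizer} is defined like a minimizer in $\Omega=\R^2$, with one restriction on the competitors: two points outside $B\cup K$ which are separated by $K$ must be separated by $L$. The bounds \eqref{eq:AR} still hold.

\begin{theorem}[{\cite[Theorem 2.7 and Lemma 3.3]{LL2}}]\label{thm:comp}
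Let $(u_n,K_n)$ be global minimizers, or minimizers in open sets containing $B(0,R_n)$ with $R_n\to\infty$. Then a subsequence converges to a global minimizer $(u,K)$, in the following sense. The sets $K_n$ converge to $K$ in local Hausdorff distance, and in each component $O$ of $\R^2\setminus K$ we have $u_n-a_n^O\to u$ in $L^2_{\rm loc}(O)$ for some rigid motions $a^O_n$. Moreover the elastic energies converge in every ball $B$, and
$$\HH(K\cap B)\le\liminf\HH(K_n\cap B),\qquad\limsup\HH(K_n\cap\overline B)\le\HH(K\cap\overline B).$$
\end{theorem}

By interior estimates, $u_n-a_n^O\to u$ in $C^\infty_{\rm loc}(O)$. We write $a^n_z$ for the rigid motions $a_z$ associated with $u_n$.

A \emph{model} is a pair of one of the following three types.
\begin{itemize}
\item A \emph{line}: $K$ is a line and $e(u)=0$. Its only \emph{branch} is $K$.
\item A \emph{triple junction}: $K$ consists of three half-lines issued from a center at angles of $120^\circ$, and $e(u)=0$. Its \emph{branches} are the three open half-lines.
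\item A \emph{crack tip}: $K$ is a half-line and $u$ is, up to a rigid motion, the opening-mode solution of degree $1/2$ given in \cite{LLN}. We only use that, away from the tip, $u$ is smooth up to each side of $K$ and has a nonzero jump.
\end{itemize}

\begin{theorem}\label{thm:class}
A global minimizer with $K\neq\emptyset$ is a model if $K$ is connected. It is a line or a triple junction if $e(u)=0$.
\end{theorem}

The first assertion is \cite[Theorem 5]{LLN}. In the second, $K$ is a minimal set by \cite[Theorem 2.7]{LL2}, and the minimal sets of the plane are classified in \cite[Section 10]{D2}.

\section{Bad points near a model}

Let $(u_n,K_n)$ be minimizers converging as in Theorem~\ref{thm:comp}. We say that $y$ is a \emph{bad limit point} if $y=\lim y_n$ with $y_n\in\Sigma_{\delta_n}(K_n)$ and $\delta_n\to0$. We first locate these points when the limit is a model.

\begin{lemma}\label{lem:model}
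Assume that the limit $(u,K)$ is a model.
\begin{enumerate}
\item If it is a crack tip, no point other than the tip is a bad limit point.
\item Otherwise, let $\Gamma$ be a branch and let $O^\pm$ be the components of $\R^2\setminus K$ on its two sides. Let $z_n^\pm\to z^\pm\in O^\pm$ and $b_n:=a^n_{z_n^+}-a^n_{z_n^-}$. Then no subsequence of $(b_n)$ converges to a constant map, so that $\liminf\|b_n\|>0$. Moreover $b_n(y)/\|b_n\|\to0$ at every bad limit point $y\in\Gamma$. In particular $\Gamma$ contains at most one such point.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (2). Since $e(u)=0$,
\begin{equation}\label{eq:rigid}
u_n-a^n_{z_n^\pm}\to0\quad\text{in }C^1_{\rm loc}(O^\pm).
\end{equation}
Suppose that $b_n\to b\in\R^2$ along a subsequence. Given $R>0$, choose coordinates centered far enough along $\Gamma$ that $K\cap B(0,3R)$ is the horizontal diameter. Let
$$Q=(-R,R)^2,\qquad Q'=\tfrac9{10}Q,\qquad P^\pm=\{\tfrac9{10}R\le\pm y_1\le R,\ |y_2|\le\tfrac1{10}R\}.$$
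Take $\chi\in C_c^\infty(Q)$ with $\chi=1$ near $\overline{Q'}$ and $|\nabla\chi|\le C/R$. With $a=a^n_{z_n^+}$, define $v=a$ in $P^+\cup P^-$ and $v=a+(1-\chi)(u_n-a)$ elsewhere. Define also $L=(K_n\setminus Q')\cup\partial P^+\cup\partial P^-$.

The set $Q\setminus(Q'\cup P^+\cup P^-)$ stays away from $K$. By \eqref{eq:rigid}, the elastic energy of $v$ in $Q$ is thus at most $C|b|^2+o(1)$, with $C$ independent of $R$. We have removed a length of at least $1.8R-o(1)$ and added at most $1.2R$. Minimality gives $0.6R\le C|b|^2$, which is false for large $R$.

Now let $y=\lim y_n\in\Gamma$ be a bad limit point, and suppose that $|b_n(y)|\ge c\|b_n\|$ along a subsequence, with $c>0$. Since $b_n$ is $\|b_n\|$-Lipschitz, there is $c'>0$ such that $|b_n|\ge c'$ on $B(y,c/2)$ for large $n$. Fix $r\le c/4$ such that $2M\sqrt r\le c'$ and $K\cap B(y,2r)\subset\Gamma$. Put $\zeta^\pm=y\pm r\nu/2\in O^\pm$, where $\nu$ is a unit normal to $\Gamma$.

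We have $\beta_{K_n}(y_n,r)\to0$, and the optimal lines converge to the line containing $\Gamma$. Also $a^n_{\zeta^+}-a^n_{\zeta^-}-b_n\to0$ by \eqref{eq:rigid}. By Lemma~\ref{lem:crit}, $K_n$ is regular in $B(y_n,\gamma r)$ for large $n$, a contradiction. The last assertion follows because any limit of $b_n/\|b_n\|$ is a nonzero rigid motion.

In case (1), let $y\in K$ be different from the tip and define $\zeta^\pm$ in the same way. As $\R^2\setminus K$ is connected, $a^n_{\zeta^+}-a^n_{\zeta^-}$ converges to $a_{\zeta^+}-a_{\zeta^-}$. On $B(y,2r)$ this map equals the jump of $u$ at $y$, up to $O(r)$. Lemma~\ref{lem:crit} applies again for small $r$.
\end{proof}

Let $x\in\Sigma_\delta$. We say that a dyadic radius $\rho$ is \emph{splitting} for $\Sigma_\delta$ at $x$ if there is $y\in\Sigma_\delta$ with $\rho/4\le|y-x|\le3\rho$.

\begin{proposition}\label{prop:five}
There is no sequence of minimizers $(u_n,K_n)$ in sets $\Omega_n$, with $0\in\Sigma_{\delta_n}(K_n)$, satisfying both of the following conditions.
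\begin{enumerate}
\item There are five radii $r_i=r_{i,n}$, splitting for $\Sigma_{\delta_n}(K_n)$ at $0$, with
$$\delta_n\ll r_5\ll r_4\ll r_3\ll r_2\ll r_1\ll\dist(0,\partial\Omega_n).$$
\item For any dyadic $\rho_n\in[r_5,r_1]$, every subsequential limit of the rescalings at $0$ and at scale $\rho_n$ is a model.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a sequence exists. After extraction, for each $i$ the rescalings at scale $r_i$ converge to a model having two bad limit points, $0$ and $y_i$, with $1/4\le|y_i|\le3$.

\medskip\noindent\emph{Step 1. Between $r_4$ and $r_1$, all limits are triple junctions centered at $0$.}
A model containing $0$ satisfies one of the following alternatives.
\begin{itemize}
\item It is a triple junction with center in $\overline B(0,3/4)$. Then $K\cap B(0,1)$ contains the vertices of an equilateral triangle of height $3/10$, so $\beta_K(0,1)\ge3/20$.
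\item The set $K\cap B(0,3/4)$ lies in a line.
\end{itemize}

By Lemma~\ref{lem:model}, the limit at scale $r_5$ is a triple junction, and $0$ and $y_5$ are not on the same branch. Since the angles are obtuse, its center has norm at most $|y_5|\le3$. Hence $\beta_{K_n}(0,4r_5)>1/10$ for large $n$.

We claim that, for large $n$, $\beta_{K_n}(0,s)>1/10$ for all dyadic $s\in[4r_5,r_1]$. Otherwise let $s_n\ge8r_5$ be the smallest such radius at which this fails. A limit at scale $s_n$ has $\beta_K(0,1)\le1/10$, so it satisfies the second alternative. Then $\beta_{K_n}(0,s_n/2)\to0$ along a subsequence, against the choice of $s_n$.

Let now $K$ be a limit at dyadic scales $\rho_n\in[r_4,r_1]$. Since $r_5\ll\rho_n$, the claim shows that $K\cap B(0,s)$ does not lie in a line for any $s>0$. So $K$ is a triple junction centered at $0$.

\medskip\noindent\emph{Step 2. Following the rigid motions.}
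By Step 1 and compactness, there are $\eta_n\to0$ with the following property. For each dyadic $s\in[r_4,r_1]$ there is a triple junction $Y_s$ centered at $0$ such that $K_n$ and $Y_s$ are within $\eta_ns$ of each other in $B(0,4s)$, and $\int_{B(0,4s)}|e(u_n)|^2\le\eta_n^2s$.

The sets $Y_s$ and $Y_{s/2}$ differ by a rotation of angle $O(\eta_n)$. We can thus label their sectors by $j=1,2,3$, consistently from one scale to the next. Let $z^j_s$ be the point of norm $s$ on the bisector of the $j$-th sector of $Y_s$. The segment $[z^j_s,z^j_{s/2}]$ is at distance at least $s/4$ from $K_n$. By \eqref{eq:drift}, $|a^n_{z^j_s}-a^n_{z^j_{s/2}}|\le C\eta_n\sqrt s$ on $B(0,s)$. Summing over the scales, we find
\begin{equation}\label{eq:track}
|a^n_{z^j_s}-a^n_{z^j_{s'}}|\le C\eta_n\sqrt s\quad\text{on }B(0,s'),\qquad r_4\le s'\le s\le r_1.
\end{equation}

\medskip\noindent\emph{Step 3. Conclusion.}
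We may assume that the points $z^j_{r_i}/r_i$ converge for $i\le4$. Each of $y_1,\dots,y_4$ lies on a branch, and each branch lies between two labelled sectors. So there are $i<i'\le4$ that give the same pair of labels $\{j,j'\}$. Write $s=r_i$, $s'=r_{i'}$ and
$$b_n=a^n_{z^j_s}-a^n_{z^{j'}_s},\qquad b_n'=a^n_{z^j_{s'}}-a^n_{z^{j'}_{s'}},\qquad T_n=\sup_{B(0,s)}|b_n|.$$

Lemma~\ref{lem:model} at scale $s$ gives $T_n\ge c\sqrt s$ for some $c>0$. It also shows that, after extraction, $b_n(s\,\cdot)/T_n$ tends to a nonzero rigid motion vanishing at $y_i\ne0$. Hence $b_n(0)/T_n\to v\neq0$. By \eqref{eq:track},
$$|b_n'-b_n(0)|\le C\eta_n\sqrt s+T_ns'/s=o(T_n)\quad\text{on }B(0,s').$$
Thus the affine maps $b_n'(s'\,\cdot)/T_n$ converge to the nonzero constant $v$. By Lemma~\ref{lem:model} at scale $s'$, this limit must vanish at $y_{i'}$, which is absurd.
\end{proof}

\section{Scales without islands}

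We now give two situations in which condition (2) of Proposition~\ref{prop:five} holds. The first uses the Airy function $w$, defined by $\cof D^2w=\A e(u)$, whose properties are collected in Appendix~\ref{app}. Following \cite{LLN}, we set, in polar coordinates,
$$\mathbf M(w,r)=\frac1r\int_{B(0,r)}|D^2w|^2+\frac1r\int_{\partial B(0,r)}\Big(\frac{w_\theta^2}{r^3}-\frac{w_r^2}{r}-\frac{ww_{rr}}r+\frac52\frac{ww_r}{r^2}-\frac94\frac{w^2}{r^3}\Big).$$
If $w_R=R^{-3/2}w(R\,\cdot)$, then $\mathbf M(w_R,r)=\mathbf M(w,Rr)$.

\begin{theorem}[{\cite[Theorem 15]{LLN}}]\label{thm:mono}
Let $K$ be relatively closed in $B=B(0,1)$ and meet $\partial B(0,r)$ for all $r\in(0,1)$. Let $w\in H^2(B)$ be biharmonic in $B\setminus K$, with $\chi w\in H^2_0(B\setminus K)$ for all $\chi\in C_c^\infty(B)$. Then $\mathbf M(w,\cdot)$ has a continuous nondecreasing representative, and $0\le\mathbf M(w,r)\le Cr^{-1}\int_{B(0,r)}|D^2w|^2$. If it vanishes identically, then $w=0$. If it is a positive constant, then $K$ is a radius of $B$ up to an $\HH$-null set.
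\end{theorem}

A local Hausdorff limit of connected sets need not be connected. We therefore need a slight extension of Theorem~\ref{thm:class}.

\begin{lemma}\label{lem:liouville}
Let $(u,K)$ be a global minimizer with $0\in K$. Assume that all the components of $K$ are unbounded and that an Airy function satisfies $w=|\nabla w|=0$ on $K$. Then $(u,K)$ is a model.
\end{lemma}

\begin{proof}
The set $K$ meets every circle centered at $0$. By spectral synthesis \cite[Theorem 9.1.3]{AH}, a compactly supported function in $H^2\cap C^1$ that vanishes on $K$ together with its gradient belongs to $H^2_0(\R^2\setminus K)$. Hence Theorem~\ref{thm:mono} applies at all scales, and $\mathbf M(w,r)$ increases to a limit $\mathbf M_\infty$, which is finite by \eqref{eq:AR}. If $\mathbf M_\infty=0$, then $w=0$, so $e(u)=0$ and Theorem~\ref{thm:class} applies.

Suppose $\mathbf M_\infty>0$, and let $(u',K')$ be a limit of rescalings at scales $R_k\to\infty$. By Lemma~\ref{lem:airy}, $w_{R_k}$ converges in $C^1_{\rm loc}$ and $H^2_{\rm loc}$ to an Airy function $w'$ of $u'$. Thus $w'=|\nabla w'|=0$ on $K'$, and $K'$ meets every circle centered at $0$. Moreover $\mathbf M(w_{R_k},\cdot)\to\mathbf M(w',\cdot)$ in $L^1_{\rm loc}(0,\infty)$, so $\mathbf M(w',\cdot)=\mathbf M_\infty$. By Theorems~\ref{thm:mono} and~\ref{thm:comp},
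$$\limsup_kR_k^{-1}\HH(K\cap B(0,R_k/2))\le\HH(K'\cap\overline B(0,1/2))=1/2.$$
Each unbounded component of $K$ contributes at least $1/2$ to the left-hand side. So $K$ is connected and Theorem~\ref{thm:class} applies.
\end{proof}

A \emph{$(\Lambda,\rho)$-stressed ball} is a ball of radius $\rho/\Lambda$, at distance at least $\rho/\Lambda$ from $K$, on which $|e(u)|^2\ge1/(\Lambda\rho)$. Along a converging sequence, the strains converge locally uniformly outside the limit crack. Hence
\begin{equation}\label{eq:cold}
\text{if $B(0,n)$ contains no $(n,1)$-stressed ball of $(u_n,K_n)$, every limit has $e(u)=0$.}
\end{equation}

\begin{proposition}\label{prop:split}
There is an integer $\Lambda\ge10$, depending only on $\A$, with the following property. Let $(u,K)$ be a minimizer and $x\in\Sigma_\delta$. Let $s\le t$ be dyadic radii with $\Lambda\delta\le s$ and $B(x,\Lambda t)\subset\Omega$. Assume one of the following:
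\begin{enumerate}
\item[\rm(a)] for each dyadic $\rho\in[s,t]$, the ball $B(x,\Lambda\rho)$ contains no island of diameter $\ge\rho/\Lambda$;
\item[\rm(b)] for each dyadic $\rho\in[s,t]$, the ball $B(x,\Lambda\rho)$ contains no $(\Lambda,\rho)$-stressed ball.
\end{enumerate}
Then at most $\Lambda$ radii in $[s,t]$ are splitting for $\Sigma_\delta$ at $x$.
\end{proposition}

\begin{proof}
Suppose that the statement fails for each $\Lambda=n$, with $(u_n,K_n)$, $\delta_n$, $s_n$, $t_n$ and $x=0$. We may assume that the same alternative, (a) or (b), holds along the sequence.

\medskip\noindent\emph{Step 1. Choice of five radii.}
Call a component of $K_n\cap\overline B(0,2t_n)$ \emph{long} if it meets both $B(0,t_n)$ and $\partial B(0,2t_n)$. By \eqref{eq:AR} there are at most $2C_0$ long components. Their distances to $0$ cut $(s_n,t_n)$ into at most $2C_0+1$ open intervals. One of them, $(s_n',t_n')$, contains a number $N_n\to\infty$ of splitting radii. List these in decreasing order and let $r_i$ be the one of rank $\lfloor iN_n/6\rfloor$, for $1\le i\le5$. Then
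$$\delta_n\le s_n'\ll r_5\ll\dots\ll r_1\ll t_n'\le t_n.$$
Let $(u,K)$ be a limit of rescalings at dyadic scales $\rho_n\in[r_5,r_1]$. To contradict Proposition~\ref{prop:five}, it suffices to show that $(u,K)$ is a model. In case (b) this follows from \eqref{eq:cold} and Theorem~\ref{thm:class}. We now assume (a).

\medskip\noindent\emph{Step 2. Only long components are visible.}
Fix $y\in K$ and $\eta\in(0,1)$. By Theorem~\ref{thm:por}, for large $n$ the ball $B(\rho_ny,2\eta\rho_n)$ contains an arc of $K_n$ of diameter at least $c_0\eta\rho_n$. Let $F_n$ be the component of $K_n\cap\overline B(0,2t_n)$ containing this arc, and let $R_n=\max_{z\in F_n}|z|$. Then
$$\diam F_n\ge\max\big(c_0\eta\rho_n,\ R_n-(|y|+2)\rho_n\big)\ge c\max(\rho_n,R_n),$$
where $c>0$ is independent of $n$.

Suppose $R_n<2t_n$. Then $F_n$ lies in an open and closed subset of the compact set $K_n\cap\overline B(0,2t_n)$ that misses the boundary circle, so $F_n$ is an island. Choose a dyadic $\rho\in[\rho_n,t_n]$ with $\rho\le\max(\rho_n,R_n)<2\rho$. We get $F_n\subset B(0,2\rho)$ and $\diam F_n\ge c\rho$, which contradicts (a) for large $n$.

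Thus $F_n$ is long. Its distance to $0$ is at most $(|y|+2)\rho_n<t_n'$. By the choice of $(s_n',t_n')$, this distance is at most $s_n'$, and $s_n'\ll\rho_n$.

\medskip\noindent\emph{Step 3. Conclusion.}
Let $w_n$ be the Airy function of the rescaled pair in $B(0,3t_n/\rho_n)$, normalized by $w_n(0)=|\nabla w_n(0)|=0$. By Lemma~\ref{lem:airy}, $w_n$ converges in $C^1_{\rm loc}$ to an Airy function $w$ of $u$. By the same lemma, $w_n$ agrees to first order on $F_n/\rho_n$ with an affine function. This affine function tends to $0$, because $F_n/\rho_n$ contains points tending to $0$.

After extraction, points of the rescaled arcs of Step 2 converge to some $y'\in K\cap\overline B(y,2\eta)$, and we get $w(y')=|\nabla w(y')|=0$. For each large $R$, these points are joined to $\partial B(0,R)$ by arcs of $(F_n/\rho_n)\cap\overline B(0,R)$. A Hausdorff limit of such arcs is connected, so the component of $y'$ in $K$ is unbounded.

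By \eqref{eq:AR}, $K$ has finitely many unbounded components, so their union is closed. Letting $\eta\to0$, we see that $y$ belongs to this union and that $w(y)=|\nabla w(y)|=0$. By Lemma~\ref{lem:liouville}, $(u,K)$ is a model.
\end{proof}

\section{Control of the bad set by the islands}

In this section $(u,K)$ is a minimizer, $B(x,r)\subset\Omega$, $m(\delta)$ is as in Theorem~\ref{thm:main} and $\Lambda$ is as in Proposition~\ref{prop:split}. For $k\in\mathbb Z$ we set
$$W_k:=\{y\in B(x,r):\ 2^{-k}/\Lambda\le\dist(y,K)\le(\Lambda+2)2^{-k},\ |e(u)(y)|^2\ge2^k/\Lambda\}.$$
A given point belongs to at most $C$ of these sets.

\begin{proposition}\label{prop:count}
For all $\delta>0$, the set $S=\Sigma_\delta\cap B(x,3r/4)$ satisfies
\begin{align}
N(S,\delta)&\le C(1+m(\delta)),\label{eq:counta}\\
N(S,\delta)&\le C\Big(1+\sum_{\delta\le2^{-k}\le r}4^k|W_k|\Big).\label{eq:countb}
\end{align}
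\end{proposition}

\begin{proof}
Let $k_0$ be the least integer with $(\Lambda+2)2^{-k_0}\le r/4$, and $k_1$ the largest with $2^{-k_1}\ge\Lambda\delta$. If $k_1<k_0$, then $\delta\ge r/C$ and there is nothing to prove. Otherwise choose $Z_{k_0}\subset\dots\subset Z_{k_1}$, where $Z_k$ is a maximal subset of $S$ with mutual distances $\ge2^{-k}$. Then $\#Z_{k_0}\le C$ and $N(S,\delta)\le C\#Z_{k_1}$.

We form a forest whose nodes are the pairs $(z,k)$ with $z\in Z_k$. The parent of $(y,k+1)$ is $(y,k)$ if $y\in Z_k$, and otherwise is some $(z,k)$ with $|y-z|<2^{-k}$. A node has at most $25$ children, and we call it a \emph{fork} if it has at least two.

If $(z',k')$ is $(z,k)$ or one of its descendants, then $|z'-z|<2^{1-k}$. If moreover $(z,k)$ is a fork, then $B(z',3\cdot2^{-k})$ contains two points of $S$ at distance at least $2^{-k-1}$ from each other. In that case $2^{-k}$ is splitting for $\Sigma_\delta$ at $z'$.

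To prove \eqref{eq:counta}, \emph{mark} the node $(z,k)$ if $B(z,(\Lambda+2)2^{-k})$ contains an island of diameter $\ge2^{-k}/\Lambda$. Consider a descending path of unmarked nodes. Proposition~\ref{prop:split}, applied at the point of its last node, shows that the path contains at most $\Lambda$ forks. Hence each maximal subtree of unmarked nodes contains at most $25^\Lambda$ nodes of generation $k_1$. The top node of such a subtree has generation $k_0$ or is the child of a marked node. It follows that
\begin{equation}\label{eq:tree}
\#Z_{k_1}\le C\big(1+\#\{\text{marked nodes}\}\big).
\end{equation}

An island $I$ that marks $(z,k)$ lies in $B(x,r)$ and satisfies
$$\delta\le2^{-k}/\Lambda\le\diam I\le2(\Lambda+2)2^{-k}.$$
For a given $I$ there are at most $C$ such $k$, and for each of them at most $C$ such $z$. This proves \eqref{eq:counta}.

To prove \eqref{eq:countb}, mark instead the nodes for which $B(z,(\Lambda+2)2^{-k})$ contains a $(\Lambda,2^{-k})$-stressed ball. We obtain \eqref{eq:tree} in the same way. These stressed balls lie in $W_k$, and for fixed $k$ the balls $B(z,(\Lambda+2)2^{-k})$, $z\in Z_k$, have bounded overlap. So at most $C4^k|W_k|$ nodes of generation $k$ are marked.
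\end{proof}

For the converse estimates we need the standard fact that the crack encloses no region.

\begin{lemma}\label{lem:loop}
Let $(u,K)$ be a minimizer. Then no component of $\Omega\setminus K$ is relatively compact in a ball contained in $\Omega$. The same is true for a global minimizer, provided that $\HH$-almost every point of $K$ is the center of a ball in which $K$ is regular and $e(u)$ is bounded.
\end{lemma}

\begin{proof}
Minimizers satisfy the last condition by Theorem~\ref{thm:por} and \eqref{eq:sup}. Suppose that $O$ is such a component, and let $V$ be the unbounded component of $\R^2\setminus\overline O$. The set $\partial V\subset\partial O\subset K$ has positive length. It therefore contains a point $y$ near which $K$ is regular and $e(u)$ is bounded. For small $s$, one side of $K$ in $B(y,s)$ lies in $O$, and the other side $U$ lies in $V$.

By the Korn--Poincar\'e inequality and extension, there are a rigid motion $a$ and $g\in H^1(B(y,s);\R^2)$ such that $g=u-a$ in $U$ and $\int(|\nabla g|^2+s^{-2}|g|^2)=O(s^2)$. Let $\chi\in C_c^\infty(B(y,s))$ be equal to $1$ on $B(y,s/2)$, with $|\nabla\chi|\le C/s$. Replace $u$ by $a+\chi g$ in $O$, and replace $K$ by $K\setminus B(y,s/2)$.

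This only merges the bounded component $O$ with one neighbor, so the competitor is admissible in both cases. It saves a length at least $s$ at a cost $O(s^2)$, a contradiction for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:converse}(1)]
The first statement follows from \eqref{eq:counta}, since $\Sigma\subset\Sigma_\delta$.

By Lemma~\ref{lem:loop}, an island $I\subset B(x,r/2)$ contains no Jordan curve. It is therefore not a compact $C^1$ curve without boundary, so it meets $\Sigma$. Let $\delta\le r/8$. If $\diam I\ge\delta$ and $I$ meets $B(y,\delta)$, then $\HH(I\cap B(y,2\delta))\ge\delta/2$. By \eqref{eq:AR}, at most $4C_0$ such islands meet $B(y,\delta)$, which proves the second statement in this case. For $\delta>r/8$ there are at most $C$ islands to count, and $\Sigma\cap B(x,r/2)$ is nonempty if there is one.
\end{proof}

\section{Higher integrability of \texorpdfstring{$e(u)$}{e(u)}}

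\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\delta\le r/4$, and let $y\in B(x,r/2)\setminus K$ be at distance at least $\delta/2$ from $\Sigma_\delta\cap B(x,3r/4)$. Then either $B(y,\delta/2)$ misses $K$, or $y\in B(z,\delta/2)$ for some $z\in K\setminus\Sigma_\delta$. In both cases \eqref{eq:sup} gives $|e(u)(y)|^2\le C_1/\delta$, with $C_1\ge1$. By \eqref{eq:counta},
$$\big|\{y\in B(x,r/2):|e(u)(y)|^2>C_1/\delta\}\big|\le C\delta^2(1+m(\delta)).$$
This bound is trivial for $\delta>r/4$. Replacing $\delta$ by $C_1\delta$ and using $m(C_1\delta)\le m(\delta)$, we get the first estimate. The layer-cake formula then gives
$$\int_{B(x,r/2)}|e(u)|^{2p}\le Cr^{2-p}+C\int_0^r\delta^{1-p}(1+m(\delta))\,d\delta.$$
Each island contributes at most $(\diam I)^{2-p}/(2-p)$ to the last integral, and the second estimate follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
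Write $K=F\cap\Omega$ with $F$ compact and connected. If $F\not\subset\Omega$, the closure of each component of $K$ meets $\partial\Omega$, so there is no island. Otherwise there is at most one. Thus $m(\delta)\le1$ for all $\delta$. We apply Theorem~\ref{thm:main}, letting $\delta\to0$ in (1) and taking $\delta=t^{-2}$ in (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(2)]
By Theorem~\ref{thm:converse}(1), the number of islands $I\subset B(x,r/2)$ with $\diam I\ge\delta$ is at most a constant times the right-hand side of \eqref{eq:countb}. We integrate against $(2-p)\delta^{1-p}\,d\delta$ on $(0,r)$ and obtain
$$\sum_{I\subset B(x,r/2)}(\diam I)^{2-p}\le Cr^{2-p}+C\sum_k2^{kp}|W_k|.$$
To conclude, we use that $2^{kp}\le\Lambda^2|e(u)|^{2p}$ on $W_k$ and that these sets have bounded overlap.
\end{proof}

\section{Independence of the Lam\'e coefficients}

In a planar isotropic body with traction-free holes, the equilibrium stresses do not depend on the elastic moduli. This goes back to Michell; see \cite{CLM}. We need a version in which the crack is free to move. Set $E=4\mu(\lambda+\mu)/(\lambda+2\mu)$, so that for every symmetric matrix $\xi$,
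\begin{equation}\label{eq:inv}
\A^{-1}\xi=E^{-1}(\tr\xi){\rm Id}-(2\mu)^{-1}\cof\xi.
\end{equation}

\begin{lemma}\label{lem:lame}
Let $(u,K)$ be a minimizer and $B(x,r)\subset\Omega$. There is $\tilde u$ such that $(\tilde u,K)$ is an almost-minimizer of $\int|e(\tilde u)|^2+\HH(K)$ in $B(x,3r/4)$, with gauge $h(s)=C(s/r)^{1/2}$.
\end{lemma}

\begin{proof}
Let $w$ be an Airy function in $B(x,r)$, let $\sigma=\A e(u)=\cof D^2w$, and put
$$\tilde u=E^{1/2}\big(u+(2\mu)^{-1}\nabla w\big)-E^{-1/2}\nabla w.$$
By \eqref{eq:inv}, $e(\tilde u)=E^{-1/2}(\Delta w\,{\rm Id}-D^2w)=E^{-1/2}\sigma$.

Let $(\tilde v,L)$ be a competitor for $(\tilde u,K)$ in $B=B(y,s)\Subset B(x,3r/4)$. The energy of $(\tilde u,K)$ in $B$ is at most $Cs$. We may therefore assume that $s\le r/32$ and that the energy of $(\tilde v,L)$ in $B$ is at most $Cs$. Then $\xi:=e(\tilde v)-e(\tilde u)$, extended by zero outside $B$, satisfies $\|\xi\|_{L^2}\le Cs^{1/2}$ and $\|\xi\|_{L^1}\le Cs^{3/2}$.

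For a frequency $k\ne0$, let $\tau$ be a unit vector orthogonal to $k$. By \eqref{eq:inv}, $\A^{-1}(\tau\otimes\tau):(\tau\otimes\tau)=1/E$. Hence the matrix
$$\hat\xi(k)-E\,(\hat\xi(k)\tau\cdot\tau)\,\A^{-1}(\tau\otimes\tau)$$
has zero $\tau\tau$-entry. It is thus the symmetric part of $ik\otimes\hat\varphi(k)$ for a unique vector $\hat\varphi(k)$. The multiplier $\hat\xi\mapsto\hat\varphi$ is smooth away from $0$ and homogeneous of degree $-1$, and so is its convolution kernel. This defines $\varphi\in H^1_{\rm loc}(\R^2;\R^2)$. Writing $\|\zeta\|_\A^2=\int\A\zeta:\zeta$, we get from Plancherel's theorem that
$$\|\xi-e(\varphi)\|^2_\A\le E\|\xi\|_{L^2}^2.$$

Let $\chi\in C_c^\infty(B(y,r/8))$ be equal to $1$ on $B(y,r/16)$, with $|\nabla\chi|\le C/r$. For $|z-y|\ge2s$ we have
$$|\varphi(z)|+|z-y||\nabla\varphi(z)|\le C\|\xi\|_{L^1}/|z-y|.$$
So $\|e((1-\chi)\varphi)\|_{L^2}\le Cs^{3/2}/r$, and
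$$\|\xi-e(\chi\varphi)\|_\A^2\le E\|\xi\|^2_{L^2}+Cs^2/r.$$

Set $v=u+E^{-1/2}(\tilde v-\tilde u-\chi\varphi)$. Since $u-E^{-1/2}\tilde u$ is a multiple of $\nabla w\in H^1_{\rm loc}$, the pair $(v,L)$ is a competitor for $(u,K)$ in $B(y,r/8)$. We also have $\int\sigma:e(\chi\varphi)=0$. Minimality gives
\begin{align*}
\HH(K\cap B)-\HH(L\cap B)&\le2E^{-1/2}\int\sigma:\xi+E^{-1}\|\xi-e(\chi\varphi)\|_\A^2\\
&\le\int_B|e(\tilde v)|^2-\int_B|e(\tilde u)|^2+Cs^2/r.
\end{align*}
Since $s/r\le(s/r)^{1/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
We apply Theorem~\ref{thm:por} to $(\tilde u,K)$, that is, with $\lambda=0$ and $\mu=1/2$. In the balls centered on $K$, contained in $B(x,3r/4)$ and of radius at most $r/C$, the set $K$ is Ahlfors-regular and $\Sigma$ is porous in $K$, both with \emph{absolute} constants.

In a one-dimensional Ahlfors-regular set, the part of a porous subset lying in a ball of radius $s$ is covered by $C(s/\delta)^{1-\kappa}$ balls of radius $\delta\le s$, where $\kappa>0$ depends only on these two constants (\cite[Lemma 5.8]{DS}; see also \cite[Section 51]{D1}). This proves the first assertion.

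By Theorem~\ref{thm:converse}(1), at most $C(r/\delta)^{1-\kappa}$ islands in $B(x,r/2)$ have diameter $\ge\delta$. Theorem~\ref{thm:main}(2), applied in $B(x,r/2)$, gives $\int_{B(x,r/4)}|e(u)|^{2p}\le C_pr^{2-p}$ for $p<1+\kappa$. A finite covering of $B(x,r/2)$ gives \eqref{eq:old}.
\end{proof}

The same bound on the number of islands, combined with \eqref{eq:counta}, yields
\begin{equation}\label{eq:badpower}
N(\Sigma_\delta\cap B(x,r/4),\delta)\le C(r/\delta)^{1-\kappa}\qquad(0<\delta\le r).
\end{equation}

\section{The weak \texorpdfstring{$L^4$}{L4} endpoint}

It remains to prove Theorem~\ref{thm:converse}(3). We first show that one can move away from the crack along controlled paths. Properties of this kind go back to \cite{BD,D1} in the scalar case and are studied for the Griffith energy in \cite{LLL}. We include a proof of the version that we use.

\begin{lemma}\label{lem:john}
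There is $C_2\ge2$, depending only on $\A$, with the following property. Let $(u,K)$ be a minimizer, $y\notin K$ and $B(y,2C_2\rho)\subset\Omega$. Then there is $y^*\in B(y,C_2\rho)$ with $\dist(y^*,K)\ge\rho$ and
$$|u(y)-a_{y^*}(y)|\le C\sqrt\rho,\qquad|\omega(y)-\omega(y^*)|\le C\dist(y,K)^{-1/2}.$$
\end{lemma}

\begin{proof}
We claim that the following holds for $C_2$ large. If $d=\dist(y,K)$ and $B(y,C_2d)\subset\Omega$, then a path of length at most $C_2d/2$, staying at distance at least $d/C_2$ from $K$, joins $y$ to a point at distance at least $2d$ from $K$.

Otherwise take counterexamples with $y=0$, $d=1$ and $C_2=n$, and pass to a limit $(u,K)$. Let $O$ be the component of $\R^2\setminus K$ containing $0$. Then $\dist(\cdot,K)\le2$ on $O$, since a polygonal path in $O$ to a point farther from $K$ would work for large $n$.

Let $\delta\le R$. By \eqref{eq:badpower}, \eqref{eq:sup} and the Arzel\`a--Ascoli theorem, there are at most $C(R/\delta)^{1-\kappa}$ balls of radius $2\delta$ with the following property: for each $z\in K\cap B(0,R)$ outside these balls, $K$ is regular in $B(z,\delta)$ and $e(u)$ is bounded in $B(z,\delta/2)$. Letting $\delta\to0$, we see that Lemma~\ref{lem:loop} applies, so $O$ is unbounded.

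Now take $\delta=10$. The set $O$ cannot meet a ball of radius $10$ in which $K$ is regular, because it would contain a whole side of that ball. Thus $O\cap B(0,R-2)$ is covered by $CR^{1-\kappa}$ balls of radius $22$. For large $R$ this is impossible, as $O$ meets every circle centered at $0$. The claim is proved.

Starting from $y_0=y$, the claim produces points $y_k$ whose distances $d_k$ to $K$ satisfy $d_{k+1}\ge2d_k$. Let $y^*$ be the first of them with $d_k\ge\rho$. The path from $y_k$ to $y_{k+1}$ stays in $B(y,C_2d_k)$. By \eqref{eq:drift}, $a_z(y)$ varies along this path by at most $Cd_k^{1/2}$, and $\omega(z)$ by at most $Cd_k^{-1/2}$. Summing over $k$ proves the lemma.
\end{proof}

Fix a minimizer and a ball $B(x,r)\subset\Omega$. By Lemma~\ref{lem:loop}, two points of an island $I\subset B(x,r/2)$ are joined by a unique simple arc in $I$. The length of this arc is a continuous function of the two points, by local arcwise connectedness and \eqref{eq:AR}. So $I$ contains a longest simple arc $\Gamma_I$, and we let $x_I$ be one of its endpoints. Note that $x_I\in\Sigma$, since an arc ending at a regular point can be extended.

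\begin{proposition}\label{prop:end}
There is $\Lambda'\ge1$, which may depend on $(u,K)$ and $B(x,r)$, such that for each island $I\subset B(x,r/2)$ and all sufficiently small $\rho$, the ball $B(x_I,\Lambda'\rho)$ contains a $(\Lambda',\rho)$-stressed ball.
\end{proposition}

\begin{proof}
Otherwise, for each $n$ there are an island $I_n$ and a radius $\rho_n$ for which this fails with $\Lambda'=n$. We can choose $\rho_n$ so small that the endpoints of $\Gamma_{I_n}$ are more than $n\rho_n$ apart; in particular $\rho_n\to0$. Let $(u_n,K_n)$ be the rescaling at $x_{I_n}$ and at scale $\rho_n$. By \eqref{eq:cold} and Theorem~\ref{thm:class}, we may assume that it converges to a line or a triple junction, with crack $K_\infty$.

\medskip\noindent\emph{Step 1. The rotations tend to zero.}
Lemma~\ref{lem:john} with $\rho=r/(16C_2)$ gives
$$|\omega(y)|\le C\dist(y,K)^{-1/2}+C_u\qquad\text{in }B(x,3r/4)\setminus K,$$
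where $C_u$ is the supremum of $|\omega|$ on a fixed compact subset of $\Omega\setminus K$. After rescaling, $\limsup|\omega_n(z)|\le C\dist(z,K_\infty)^{-1/2}$. Moreover $\omega_n(z)-\omega_n(z')\to0$ when $z$ and $z'$ lie in the same component of $\R^2\setminus K_\infty$. Taking $z'$ far from $K_\infty$, we conclude that $\omega_n(z)\to0$.

For each branch, the maps $b_n$ of Lemma~\ref{lem:model} therefore satisfy $\nabla b_n\to0$. By that lemma, $|b_n(0)|\to\infty$, and no subsequence has a bad limit point on a branch. Since $0$ is a bad limit point, $K_\infty$ is a triple junction centered at $0$.

Put $R=2C_0+2$. For large $n$, $K_n$ is regular in balls of a fixed radius around all its points in $\{1/2\le|z|\le2R\}$, so it converges in $C^1$ inside this annulus. Thus $K_n\cap\{1\le|z|\le R\}$ consists of three disjoint arcs $\gamma_1,\gamma_2,\gamma_3$, each of which meets every circle $\{|z|=s\}$, $1\le s\le R$, exactly once. Let $p_j$ be the endpoint of $\gamma_j$ on the boundary of the disc $D=\overline B(0,1)$.

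\medskip\noindent\emph{Step 2. The three arcs are connected inside $D$.}
Let $z^1,z^2,z^3\in\partial D$ lie on the bisectors of the sectors of $K_\infty$. For $y\in D\setminus K_n$, apply Lemma~\ref{lem:john} to $u_n$ with $\rho=1$. The point $y^*$ lies in a fixed compact subset of $\R^2\setminus K_\infty$. By \eqref{eq:rigid}, we get $|u_n(y)-a^n_{z^j}(y)|\le C$ for some $j$.

By Step 1, the differences $|a^n_{z^i}-a^n_{z^j}|$, $i\ne j$, tend to infinity uniformly on $D$. For large $n$ the index $j$ is therefore unique and locally constant in $y$. So the three arcs of $\partial D\setminus\{p_1,p_2,p_3\}$, each of which contains one of the points $z^j$, lie in different components of $D\setminus K_n$.

We recall a fact of plane topology. If two points of $\partial D$ lie in different components of a compact set $X\subset D$, then a path in $D\setminus X$ joins the two open arcs of $\partial D$ between them. It follows that $p_1,p_2,p_3$ lie in one component of $K_n\cap D$.

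\medskip\noindent\emph{Step 3. Conclusion.}
Follow the rescaled arc $\Gamma_{I_n}$ from its far endpoint to $0$. It first meets $\overline B(0,R)$ at the outer endpoint $q$ of, say, $\gamma_1$. Its last point on $\partial D$ is some $p_j$. By Step 2 and the uniqueness of arcs, the part after $q$ is contained in $\gamma_1\cup D$. The length of this part is thus at most $\HH(\gamma_1)+2C_0$.

Replace this part by $\gamma_1$, followed by an arc of $K_n\cap D$ from $p_1$ to $p_2$, followed by $\gamma_2$. The result is a simple arc in the same island. It is longer than the original one, because $\HH(\gamma_2)\ge R-1>2C_0$. This contradicts the choice of $\Gamma_{I_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(3)]
Theorem~\ref{thm:main} shows that (b) implies (a) and (c), and Theorem~\ref{thm:converse}(1) shows that (a) implies (b).

Assume (c) and let $B(x,r)\Subset\Omega$. There is $T<\infty$ such that $|\{y\in B(x,r):|e(u)(y)|^2\ge1/\delta\}|\le T\delta^2$ for all $\delta>0$. Suppose that $B(x,r/2)$ contains $k$ distinct islands. For small $\rho$, Proposition~\ref{prop:end} gives $k$ disjoint $(\Lambda',\rho)$-stressed balls in $B(x,r)$. Hence $k\pi(\rho/\Lambda')^2\le T(\Lambda'\rho)^2$. This bounds $k$ and proves (b).
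\end{proof}

\appendix
\section{The Airy function}\label{app}

For connected cracks, the construction below is that of \cite{Ch,BCL}. We check that it works for an arbitrary crack.

\begin{lemma}\label{lem:airy}
Let $(u,K)$ be a minimizer or a global minimizer, and let $U\subset\Omega$ be a ball or the whole plane.
\begin{enumerate}
\item There is $w\in H^2_{\rm loc}(U)\cap C^{1,1/2}_{\rm loc}(U)$, unique up to an affine function, with $\cof D^2w=\A e(u)$ almost everywhere. It is biharmonic in $U\setminus K$.
\item On each continuum $F\subset K\cap U$ we have $w=l$ and $\nabla w=\nabla l$, for some affine function $l$.
\item Let $(u_n,K_n)\to(u,K)$ as in Theorem~\ref{thm:comp}. Let $w_n$ and $w$ be Airy functions on balls exhausting $\R^2$ and on $\R^2$ respectively, vanishing at $0$ together with their gradients. Then $w_n\to w$ in $C^1_{\rm loc}$ and in $H^2_{\rm loc}$.
\end{enumerate}
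\end{lemma}

\begin{proof}
Put $\sigma=\A e(u)$. Varying $u$ with $K$ fixed, we get $\int\sigma:\nabla v=0$ for all $v\in W^{1,2}_{\rm loc}(U\setminus K;\R^2)$ such that $\nabla v\in L^2$ and $v$ vanishes outside a compact subset of $U$. In particular $\sigma$ is symmetric and divergence free in all of $U$. Two applications of the Poincar\'e lemma give $w$. By \eqref{eq:AR} and Morrey's lemma, $\nabla w$ is locally $1/2$-H\"older, with a constant depending only on $\A$. Finally $\Delta w=\tr\sigma=2(\lambda+\mu)\operatorname{div}u$ is harmonic outside $K$. This proves (1).

For (2), it suffices to consider a simple rectifiable arc $\Gamma\subset F$. Let $\Phi$ be a conformal map from $\{|\zeta|>1\}$ onto $\mathbb C\setminus\Gamma$ fixing infinity. It extends continuously to the unit circle and maps it onto $\Gamma$. Let $g$ be $\partial_1w$ or $\partial_2w$. The function $g\circ\Phi$ belongs to $H^1$ of a thin annulus $\{1<|\zeta|<1+\eta\}$ and is continuous up to the unit circle.

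For $\psi\in C_c^\infty(B(0,1+\eta))$, the fields $v=(\psi\circ\Phi^{-1})e_j$ are admissible, by conformal invariance of the Dirichlet integral. The rows of $\sigma$ are the gradients of $\partial_2w$ and $\partial_1w$ rotated by right angles. Hence $\int_{|\zeta|>1}d\psi\wedge d(g\circ\Phi)=0$, and Stokes' formula gives $\int_{|\zeta|=1}(g\circ\Phi)\,d\psi=0$. So $\nabla w$ is constant on $\Gamma$. Integrating along $\Gamma$ gives (2).

For (3), the functions $w_n$ are bounded in $C^{1,1/2}_{\rm loc}$ and $H^2_{\rm loc}$. Their Hessians converge to $D^2w$ locally uniformly outside the Lebesgue-null set $K$. Hence $w_n\to w$ in $C^1_{\rm loc}$ and weakly in $H^2_{\rm loc}$. On a ball, the elastic energy is the square of an equivalent Hilbert norm of $D^2w_n$ in $L^2$. These energies converge by Theorem~\ref{thm:comp}, so the convergence is strong.
\end{proof}

\end{document}
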